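# Stability of Rayleigh–Jeans equilibria without isotropy, and the sharp range of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobedo and Menegaki proved that nonsingular Rayleigh–Jeans equilibria of the three-dimensional cubic wave kinetic equation are stable under small, isotropic, zero-mass relative perturbations in $L^2$. We remove the isotropy and zero-mass hypotheses and give an explicit spectral gap. Among the spaces $L^2(\langle k\rangle^{2\theta}dk)$ with $|\theta|<1$, we show that stability holds if and only if $|\theta|<1/2$. We also prove stability for the spatially inhomogeneous equation on $\mathbb T^3$ and on $\mathbb R^3$.

## 1. Introduction

The wave kinetic equation of the cubic Schrödinger equation on $\mathbb R^3$ is
$$\partial_tf=\mathcal C(f),\qquad \mathcal C(f)(k_0)=\int\big(f_1f_2f_3+f_0f_1f_2-f_0f_1f_3-f_0f_2f_3\big)\,d\sigma_{k_0},\tag{1}$$
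where $f_j=f(k_j)$ and
$$d\sigma_{k_0}=\delta(k_0+k_3-k_1-k_2)\,\delta(|k_0|^2+|k_3|^2-|k_1|^2-|k_2|^2)\,dk_1dk_2dk_3 .$$
On radial functions, $\mathcal C$ is $\pi^2$ times the operator of [EM26].

The nonsingular Rayleigh–Jeans equilibria are $T/(|k-u|^2+\mu)$, with $T,\mu>0$ and $u\in\mathbb R^3$. The symmetry $f\mapsto T\mu^{-1}f(T^2t,(k-u)/\sqrt\mu)$ reduces all of them to
$$n(k)=\langle k\rangle^{-2}=(1+|k|^2)^{-1}.$$
In particular, the decay rates for (1) do not depend on $\mu$. We write $f=n(1+g)$ and set
$$N_\mu=\frac1{|k|^2+\mu},\qquad \|g\|_\theta=\|\langle k\rangle^\theta g\|_{L^2(\mathbb R^3)},\qquad M(g)=\int ng\,dk,\qquad \Pi g=\frac{M(g)}{\pi^2}\,n.$$
Here $\Pi$ is the $L^2$-orthogonal projection onto $n$. Let $L^2_\theta$ be the space with norm $\|\cdot\|_\theta$, and let $L$ be the linearised operator acting on $g$. We show below that, for $|\theta|<1$, equation (1) is an ordinary differential equation for $g$ in $L^2_\theta$. Solutions are understood in this sense.

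### Previous results

The best known result is due to Escobedo and Menegaki [EM26]. If $g^{\rm in}$ is **radial**, small in $L^2$, and $M(g^{\rm in})=0$, then the solution is global and decays exponentially. Their spectral gap is obtained by contradiction and has no explicit value.

Earlier, Menegaki [M] proved $L^2$ stability with a frequency cutoff. Without cutoff or isotropy, Germain, Ionescu and Tran [GIT] proved local well-posedness for $f\in L^2_s$, $s>1/2$, a class that excludes $n$. The singular equilibrium $N_0$ is studied in the radial case in [EV, EM24]. For the inhomogeneous equation, global solutions are known near vacuum [A]. Inhomogeneous stability near Rayleigh–Jeans equilibria is known for a different model, the one-dimensional kinetic FPUT equation [MX].

### New results

No symmetry is assumed in any of the following.

**Theorem 1 (stability).**

(a) There is $\lambda_0>0.34$ such that $\langle -Lg,g\rangle\ge\lambda_0\|(1-\Pi)g\|_0^2$ for all $g\in L^2(\mathbb R^3)$.

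(b) Let $|\theta|<1/2$. There are $\varepsilon_\theta,C_\theta>0$ such that every $g^{\rm in}$ with $\|g^{\rm in}\|_\theta\le\varepsilon_\theta$ gives a unique global solution $g\in C^1([0,\infty);L^2_\theta)$. It satisfies $\|g(t)\|_\theta\le C_\theta\|g^{\rm in}\|_\theta$ and
$$\Big\|\frac{f(t)}{N_{\mu_\infty}}-1\Big\|_\theta\le C_\theta\, e^{-(1-4\theta^2)t/3}\,\|g^{\rm in}\|_\theta,\qquad \sqrt{\mu_\infty}=1-\frac{M(g^{\rm in})}{2\pi^2}.$$
If $f^{\rm in}\ge0$, then $f(t)\ge0$.

**Theorem 2 (the range is sharp).**

(a) Let $1/2\le\theta<1$. If $g^{\rm in}\in L^2_\theta$, $\|g^{\rm in}\|_0\le\varepsilon_0$ and $M(g^{\rm in})\ne0$, then $\|g(t)\|_\theta\to\infty$.

(b) Let $-3/2<\vartheta<-1$. There is $\varepsilon_*>0$ such that, for all large $R$, the $L^2$ solution with datum
$$g_R^{\rm in}=(\log R)^{-1}\langle k\rangle^{-1}\mathbf 1_{|k|<R}$$
satisfies $\|g(t)\|_\vartheta>\varepsilon_*$ at some time. These data tend to $0$ in $L^2_{-1/2}$ and in $L^3\cap L^\infty$.

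Consequently, for $|\theta|<1$, the equilibrium is Lyapunov stable in $L^2_\theta$ if and only if $|\theta|<1/2$.

By Hölder's inequality, Theorem 1 covers data that are small in $L^q$ for some $2\le q<3$. It also covers data with $|g^{\rm in}|\le\varepsilon\langle k\rangle^{-\gamma}$, $\gamma>1$. Theorem 2(b) shows that stability fails at $q=3$ and at $\gamma=1$. These statements are new even for radial data.

Next consider
$$\partial_tf+2k\cdot\nabla_xf=\mathcal C(f),\qquad x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3\ \text{ or }\ x\in\mathbb R^3.\tag{2}$$
Let $\hat g(\xi,k)$ be the Fourier transform in $x$, and put $\|g\|_{\mathcal W}=\|\hat g\|_{L^1_\xi L^2_k}$, with counting measure in $\xi$ on the torus. Then $H^2_xL^2_k\subset\mathcal W\subset L^\infty_xL^2_k$.

**Theorem 3 (inhomogeneous stability).** In each of the following cases, (2) has a unique global mild solution $g\in C([0,\infty);\mathcal W)$, and nonnegativity of $f$ is preserved.

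(a) On $\mathbb T^3$, suppose $\|g^{\rm in}\|_{\mathcal W}$ is small. Then $\|f(t)/N_{\mu_\infty}-1\|_{\mathcal W}\le Ce^{-ct}\|g^{\rm in}\|_{\mathcal W}$, where $c>0$ and $\mu_\infty$ is defined as above from the $x$-average of $M(g^{\rm in})$.

(b) On $\mathbb R^3$, suppose $\varepsilon=\|g^{\rm in}\|_{\mathcal W}+\|\hat g^{\rm in}\|_{L^\infty_\xi L^2_k}$ is small. Then $\|g(t)\|_{\mathcal W}\le C\varepsilon(1+t)^{-3}$.

We do not claim that the numerical constants $0.34$ and $1/3$ are optimal.

### Method and credits

The main new device is a splitting of $L$ according to which of the four interacting wave vectors is shortest. Deleting that vector from the Dirichlet form leaves a nonnegative form, which controls all spherical harmonics of degree at least $2$. In degrees $0$ and $1$ the kernel of $L$ turns out to be positive.

From [EM26] we take the combination of local compactness with scale invariance at high frequency, the constant in (11), and the argument for nonnegativity. The radial Mellin symbol at $\mu=0$, and positivity of the corresponding flow, appear in [EV, EM24]. Lemma 4 is in the spirit of [GIT]. Section 7 uses the observability argument of Haraux [H] and a Wiener algebra norm as in [DLSS].

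## 2. Nonlinear estimates

A resonant quadruple is a rectangle with diagonals $\{k_0,k_3\}$ and $\{k_1,k_2\}$. The measure $d\Sigma=d\sigma_{k_0}dk_0$ is invariant under the eight relabellings that preserve this pair of diagonals. Integrating out the delta functions gives
$$\int\Phi\,d\sigma_k=\int\frac{dk_1}{2|k_1-k|}\int_{z\perp k_1-k}\Phi\,dz,\qquad k_2=k+z,\quad k_3=k_1+z,\tag{3}$$
$$\int\Phi\,d\sigma_k=\int\frac{|k_3-k|}8\,dk_3\int_{S^2}\Phi\,de,\qquad k_{1,2}=\frac{k+k_3}2\pm\frac{|k-k_3|}2e.\tag{4}$$

Put $m=1/n$ and $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1,1)$. For $S\subset\{0,1,2,3\}$ let $m_S=\sum_{j\in S}\epsilon_jm_j$. On resonances, $m_S=-m_{S^c}$. The integrand in (1) equals $n_0n_1n_2n_3\sum_j\epsilon_jm_j\prod_{i\ne j}(1+g_i)$. Expanding the product, (1) becomes
$$\partial_tg=\mathcal F(g):=-\sum_{1\le|S|\le3}\int n_1n_2n_3\,m_S\prod_{j\in S}g_j\,d\sigma_{k_0}=Lg+\mathcal N(g),\tag{5}$$
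where $L$ collects the terms with $|S|=1$.

**Lemma 4.** Let $F,G\ge0$, $1/2<s<1$ and $\eta>0$. Uniformly in $k$:

(a) $\int F_1G_2\,d\sigma_k\lesssim\|F\|_s\|G\|_s$.

(b) $\int F_1G_3\,d\sigma_k\lesssim\|F\|_{s'}\|G\|_s$ whenever $1-s<s'<1/2$.

(c) $\int F_1(n_2^{1+\eta}+n_3^{1+\eta})\,d\sigma_k\lesssim\langle k\rangle^{1/2-s}\|F\|_s$.

*Proof.* (a) Let $F^*(e)=\int_0^\infty F(k+re)\,r\,dr$. The integrals of $\langle\cdot\rangle^{-2s}$ over lines are uniformly bounded, so Cauchy–Schwarz gives $\|F^*\|_{L^2(S^2)}\lesssim\|F\|_s$. By (3), the integral in (a) equals
$$\frac12\int_{S^2}F^*(e)\int_{S^2\cap e^\perp}G^*(e')\,de'\,de.$$
Averaging over great circles is a contraction on $L^2(S^2)$, which proves (a).

(b) Let $\mathcal RG(e,b)$ be the integral of $G$ over the plane $\{z\cdot e=b\}$. Since $\langle k+re\rangle\ge\langle k\cdot e+r\rangle$, the integral in (b) is
$$\frac12\int_{S^2}\int_0^\infty F(k+re)\,\mathcal RG(e,k\cdot e+r)\,r\,dr\,de\le\|F\|_{s'}\,\|\langle b\rangle^{-s'}\mathcal RG\|_{L^2(S^2\times\mathbb R)}.$$
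If $G$ is supported in $N\le\langle z\rangle\le2N$, then $(\mathcal RG)^2\lesssim N^2\mathcal R(G^2)$. As $2s'<1$,
$$\|\langle b\rangle^{-s'}\mathcal RG\|_{L^2}^2\lesssim N^2\int G(z)^2\int_{S^2}\langle z\cdot e\rangle^{-2s'}de\,dz\lesssim N^{2(1-s'-s)}\|G\|_s^2.$$
Take square roots and sum over dyadic $N\ge1$.

(c) The integrals of $n^{1+\eta}$ over planes are uniformly bounded. Apply (3), Cauchy–Schwarz, and $\int\langle k_1\rangle^{-2s}|k_1-k|^{-2}dk_1\lesssim\langle k\rangle^{1-2s}$. ∎

**Proposition 5.** Let $|\theta|<1$, $-3/2<\vartheta<-1$ and $|S|\in\{2,3\}$. Then
$$\int n_1n_2n_3|m_S|\,|\phi(k_0)|\prod_{j\in S}|g^{j}(k_j)|\,d\Sigma\lesssim\|\phi\|_{-\theta}\sum_{i\in S}\|g^i\|_\theta\prod_{j\in S\setminus\{i\}}\|g^j\|_\vartheta .$$
In particular, $\mathcal N$ is a continuous polynomial map on $L^2_\theta$, and
$$\|\mathcal N(g)\|_\theta\lesssim(\|g\|_\vartheta+\|g\|_\vartheta^2)\|g\|_\theta.\tag{6}$$

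*Proof.* Let $s=\vartheta+2$. Fix $\eta>0$ with $2\eta<s-1/2$ and $|\theta|\le1-\eta$. Suppressing superscripts, put
$$v=m^{-\theta/2}|\phi|,\qquad u=m^{\theta/2}|g|,\qquad F=n|g|.$$
Then $\|v\|_0=\|\phi\|_{-\theta}$, $\|u\|_0=\|g\|_\theta$ and $\|F\|_s=\|g\|_\vartheta$. Note that $n^{1-\eta}\in L^2_{s'}$ for $1-s<s'<1/2-2\eta$. By Lemma 4, the $d\sigma_{k_0}$-integrals of
$$F_1F_2,\qquad F_1F_3,\qquad n_1^{1-\eta}F_3,\qquad m_0^\eta F_1(n_2^{1+\eta}+n_3^{1+\eta})\tag{7}$$
are bounded uniformly in $k_0$, with one factor $\|F\|_s$ for each $F$. The same holds after any relabelling of the rectangle.

*Case $0\in S$.* We factor out $v_0u_0$ and need a uniform bound on the remaining $d\sigma_{k_0}$-integral. For $|S|=3$ its integrand is $F_1F_2$, $F_1F_3$ or $F_2F_3$. For $S=\{0,3\}$ it is $(n_1+n_2)F_3$. All of these are covered by (7).

For $S=\{0,1\}$ the integrand is $F_1|n_2-n_3|$. With $e=(k_1-k_0)/|k_1-k_0|$,
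$$\int_{z\perp e}|n_2-n_3|\,dz=2\pi\Big|\log\frac{\langle k_1\cdot e\rangle}{\langle k_0\cdot e\rangle}\Big|\le2\pi\log(1+|k_1-k_0|)\lesssim|k_1-k_0|^\eta.$$
Since $s-\eta>1/2$, Cauchy–Schwarz gives $\int F_1|k_1-k_0|^{\eta-1}dk_1\lesssim\|F\|_s$. The set $\{0,2\}$ is symmetric.

*Case $S=\{1,2,3\}$.* Here $|m_S|=m_0\le m_1+m_2$, so the integrand is $\lesssim v_0(u_1F_2+F_1u_2)F_3$. We have
$$\int v_0u_1F_2F_3\,d\Sigma\le\Big(\int v_0^2F_2F_3\,d\Sigma\Big)^{1/2}\Big(\int u_1^2F_2F_3\,d\Sigma\Big)^{1/2}.$$
Apply (7) with $k_0$ fixed in the first factor and with $k_1$ fixed in the second. The other term is symmetric.

*Case $S=\{i,j\}\subset\{1,2,3\}$.* Let $l$ be the third index, and restrict to $m_i\ge m_j$. The integrand is $v_0u_iF_j\,\Xi$, where
$$\Xi=n_in_l|m_S|(m_0/m_i)^{\theta/2}.$$
By Cauchy–Schwarz it suffices to show $\Xi^2\lesssim W\cdot W'$, with $\int F_jW\,d\sigma_{k_0}$ and $\int F_jW'\,d\sigma_{k_i}$ both controlled by (7). Up to the exchange $1\leftrightarrow2$ there are three cases.

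* $(i,j,l)=(1,2,3)$. Here $|m_S|\le2m_1$ and $\frac12\le m_1/m_0\le1+m_3/m_0$. Thus
$$\Xi^2\lesssim n_3^2(1+m_3/m_0)^{1-\eta}\le n_3^{1+\eta}\cdot(n_0^{1-\eta}+n_3^{1-\eta}).$$
* $(i,j,l)=(1,3,2)$. Here $|m_S|=m_1-m_3=m_0-m_2\le\min(m_0,m_1)$ and $m_0/m_1\le1+m_2/m_1$. Thus
$$\Xi^2\le n_2^2(1+m_2/m_1)^{1-\eta}\le(n_1^{1-\eta}+n_2^{1-\eta})\cdot n_2^{1+\eta}.$$
* $(i,j,l)=(3,1,2)$. Here $|m_S|=m_3-m_1=m_2-m_0\le\min(m_2,m_3)$ and $m_2\ge m_0$. Thus
$$\Xi^2\le\frac{(m_0/m_3)^\theta}{\max(m_0,m_3)^2}\le n_0n_3=(m_0^\eta n_3^{1+\eta})\cdot(m_3^\eta n_0^{1+\eta}).$$

Each of these factorisations has the required form. ∎

## 3. Structure of the linearised operator

In this section $m=|k|^2+\mu$ and $n=1/m$, with $0\le\mu\le1$. We show $\mu$ as a superscript when needed, so the operator of Theorem 1 is $L=L^1$. From (5),
$$L^\mu=-a+K,\qquad K=2A-O,\qquad Ag=\int n_2n_3g_1\,d\sigma_k,\qquad Og=\int n_1n_2g_3\,d\sigma_k,\qquad a=m\,An.$$

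### 3.1 The kernel

The kernels of $A$ and $O$ are symmetric. Let $r=|k|<r'=|k'|$, $m'=m(k')$ and $\rho_\pm=|k'\pm k|$. Let $x$ be the smaller squared length of the two remaining vertices of the rectangle.

In (3), $dz=\pi\,dx$. In (4), $|k_1|^2$ is uniformly distributed on an interval of length $\rho_+\rho_-$ centred at $(r^2+r'^2)/2$. Hence
$$A(k,k')=\frac{\pi}{2\rho_-}\int_{x_-}^\infty\frac{dx}{(x+\mu)(x+\mu+m'-m)},\qquad O(k,k')=\frac\pi{\rho_+}\int_{x_+}^{(r^2+r'^2)/2}\frac{dx}{(x+\mu)(m+m'-x-\mu)},\tag{8}$$
where $x_-=(k\cdot(k'-k))^2/\rho_-^2$ and $x_+=(\rho_+-\rho_-)^2/4$. Both are at most $r^2$.

Split $K=K^\sharp+K^\flat$, where $K^\sharp$ comes from $x>r^2$ and $K^\flat$ from $x<r^2$. Thus $K^\flat$ collects the rectangles whose shortest vertex is neither $k$ nor $k'$. Integrating,
$$K^\sharp=\pi\log\frac{m'}m\Big[\frac1{\rho_-(m'-m)}-\frac1{\rho_+(m'+m)}\Big].$$

Let $c$ be the cosine of the angle between $k$ and $k'$, and let $P_\ell$ be the Legendre polynomial. For any of these kernels put $K_\ell(r,r')=\frac12\int_{-1}^1KP_\ell(c)\,dc$. If $g=G(|k|)Y(k/|k|)$, with $Y$ a spherical harmonic of degree $\ell$, the Funk–Hecke formula says that $K$ acts by
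$$G\mapsto4\pi\int_0^\infty K_\ell(r,r')G(r')\,r'^2dr'.$$

Put $p=\sqrt{m/m'}$. The generating function of the $P_\ell$ gives
$$K^\sharp_\ell=\frac{2\pi}{r'm'}\Big(\frac r{pr'}\Big)^\ell j_\ell^\sharp(p),\qquad j^\sharp_\ell(p)=\frac{p^\ell\log(1/p)}{2\ell+1}\Big[\frac1{1-p^2}-\frac{(-1)^\ell}{1+p^2}\Big]\ge0.\tag{9}$$

For $K^\flat$, write $x=u^2<r^2$ and $v_\pm=(r'^2\pm(r^2-u^2))^{1/2}$. The condition $x>x_\pm$ is equivalent to $|\rho_\pm-v_\pm|<u$. This follows from the identities
$$2k\cdot(k'-k)=v_-^2-u^2-\rho_-^2,\qquad x_+(r^2+r'^2-x_+)=(k\cdot k')^2.$$
The intervals $[v_\pm-u,v_\pm+u]$ lie in $[r'-r,r'+r]$. Therefore
$$\alpha_\pm(dc)=\frac{rr'}{2u\rho_\pm}\mathbf 1_{|\rho_\pm-v_\pm|<u}\,dc$$
is the probability measure under which $\rho_\pm$ is uniform on $[v_\pm-u,v_\pm+u]$. From (8),
$$K_\ell^\flat=\frac{2\pi}{rr'}\int_0^r\Big[\frac{\int P_\ell\,d\alpha_-}{v_-^2+\mu}-\frac{\int P_\ell\,d\alpha_+}{v_+^2+\mu}\Big]\frac{u^2\,du}{u^2+\mu}.\tag{10}$$

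### 3.2 Boundedness and compactness

**Lemma 6.** Let $|\theta|<1$, $R\ge1$ and $E=\mathbf 1_{|k|>R}$.

(a) $A^\mu$ and $O^\mu$ are bounded on $L^2(|k|^{2\theta}dk)$ and on $L^2_\theta$. The function $a^0$ is a finite constant, and $a^1$ is bounded.

(b) $K^1-EK^1E$ is compact on $L^2_\theta$.

(c) $E(L^1-L^0)E\to0$ in operator norm on $L^2_\theta$ as $R\to\infty$.

*Proof.* The kernels $A^\mu,O^\mu$ increase to $A^0,O^0$ as $\mu\downarrow0$, and the limits are homogeneous of degree $-3$. By the computation leading to (9) and (10), their angular means at $(r,r')=(p,1)$ are at most
$$2\pi\Big(\frac{\log(1/p)}{1-p^2}+\frac1p\int_0^p\frac{du}{1-p^2+u^2}\Big)\lesssim\log\frac1p+(1-p)^{-1/2}.$$
Consequently, for $0<\gamma<3$,
$$\int(A^0+O^0)(k,k')|k'|^{-\gamma}dk'=C_\gamma|k|^{-\gamma},\qquad C_\gamma<\infty.$$
Schur's test with the function $|k|^{-3/2}$ gives boundedness on $L^2(|k|^{2\theta}dk)$. Boundedness on $L^2_\theta$ follows because $\langle k\rangle/\langle k'\rangle$ lies between $1$ and $|k|/|k'|$. Taking $\gamma=2$ shows that $a^0$ is a finite constant and that $a^1\le2a^0$ on $|k|\ge1$.

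For $\mu=1$ and $|k|\le R$, replacing $x_\pm$ by $0$ in (8) gives
$$(A+O)(k,k')\le C_R(\rho_-^{-1}+\rho_+^{-1})\langle k'\rangle^{-2}\log(2+|k'|).$$
So $a^1$ is locally bounded, and $(1-E)K^1$ and $K^1(1-E)$ are Hilbert–Schmidt on $L^2_\theta$. This proves (a) and (b).

For (c), let $e$ be a unit vector and $\mu=|k|^{-2}$. By scaling,
$$\int(A^0-A^1)(k,k')\frac{|k|^\gamma}{|k'|^\gamma}\,dk'=\int(A^0-A^{\mu})(e,k')|k'|^{-\gamma}dk'.$$
This tends to $0$ as $|k|\to\infty$, by dominated convergence. The same holds for $O$, and likewise $a^1(k)=a^\mu(e)\to a^0$. Schur's test gives (c). ∎

### 3.3 Two positivity properties

**Lemma 7.** Let $\mu\in\{0,1\}$.

(a) $K_0^\flat\ge0$ and $K_1^\flat\ge0$ pointwise.

(b) $a\ge\pi^4/6$ pointwise, and $a-\pi^4/6-K^\flat\ge0$ as an operator on $L^2(\mathbb R^3)$.

*Proof.* (a) For $\ell=0$, use $v_-\le v_+$ in (10). For $\ell=1$, use $\int\rho_\pm^2\,d\alpha_\pm=v_\pm^2+u^2/3$, which gives
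$$\int c\,d\alpha_-=\frac{3r^2-2u^2}{3rr'}>0,\qquad\int c\,d\alpha_+=-\frac{u^2}{3rr'}<0.$$

(b) The rectangles whose shortest vertex is $k_0$ contribute to $a(k_0)$ exactly
$$m\int_{|k'|>|k_0|}\frac{\pi\log(m'/m)}{2\rho_-(m'-m)}\,\frac{dk'}{m'}=\pi^2\int_1^\infty\frac{\log w}{w(w-1)}\,dw=\frac{\pi^4}6.\tag{11}$$
Let $j_*$ be the index of the shortest vertex, which is unique $d\Sigma$-almost everywhere. Expanding the square and using the symmetries of $d\Sigma$,
$$0\le\frac14\int n_0n_1n_2n_3\Big|\sum_{j\ne j_*}\epsilon_jm_jg_j\Big|^2d\Sigma=\big\langle(a-\pi^4/6-K^\flat)g,g\big\rangle.\qquad∎$$

We record some elementary integrals. Since $p^2\log(1/p)\le(1-p^4)/4$, we have $j^\sharp_\ell\le p^2/10$ for even $\ell\ge2$, and $j_\ell^\sharp\le p/14$ for odd $\ell\ge3$. Hence
$$\int_0^1j_\ell^\sharp(p)(1+p)\,dp<0.06\quad(\ell\ge2),\qquad\text{while}\qquad\frac{\pi^4}6>8\pi^2\cdot0.2.\tag{12}$$
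Also $j_0^\sharp\ge2p^2\log(1/p)$ and $j_1^\sharp\ge\frac23p\log(1/p)$. Therefore
$$8\pi^2\int_0^1j_0^\sharp(1-\sqrt p)^2dp\ge16\pi^2\Big(\frac19-\frac8{49}+\frac1{16}\Big)>1,\qquad8\pi^2\int_0^1j_1^\sharp(1-\sqrt p)^2dp\ge\frac{16\pi^2}3\cdot\frac{37}{900}>1.\tag{13}$$

## 4. The spectral gap: proof of Theorem 1(a)

Take $\mu=1$. By orthogonality and density, it suffices to treat $g=G(|k|)Y(k/|k|)$, with $G\in C_c^\infty(0,\infty)$ real and $Y$ a normalised harmonic of degree $\ell$.

Use the variable $y=m^{-1/2}\in(0,1)$. Put $\chi(y)=\sqrt{1-y^2}$ and $G=y^2h(y)$. Then $r=\chi/y$, the measure $r^2dr$ becomes $\chi y^{-4}dy$, and
$$\|g\|_0^2=\int_0^1h^2\chi\,dy=:\|h\|_\chi^2.$$
For $r'>r$ we have $y'=py$, and (9) becomes
$$4\pi K_\ell^\sharp\,r'^2dr'=8\pi^2\Big(\frac{\chi(y)}{\chi(py)}\Big)^\ell j_\ell^\sharp(p)\,\frac{dp}p.\tag{14}$$

**Degrees $\ell\ge2$.** Since $\chi$ decreases, $\|h(p\,\cdot)\|_\chi\le p^{-1/2}\|h\|_\chi$. By (14) and (12),
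$$\langle K^\sharp g,g\rangle\le16\pi^2\int_0^1p\,j_\ell^\sharp(p)\int_0^1|h(y)h(py)|\,\chi\,dy\,dp\le8\pi^2\cdot0.06\,\|g\|_0^2.$$
Lemma 7(b) says that $-L\ge\pi^4/6-K^\sharp$. Thus $\langle-Lg,g\rangle\ge8\pi^2\cdot0.14\,\|g\|_0^2$.

**Degrees $0$ and $1$.** The functions $1$ and $k$ are collision invariants, so $G_*=r^\ell n$ is annihilated by $L$ in degree $\ell\in\{0,1\}$. The integrals involved converge absolutely, by the cases $\gamma=1,2$ in the proof of Lemma 6. With $\psi=G/G_*$, symmetry of the kernel gives
$$\langle-Lg,g\rangle=4\pi\iint_{r<r'}K_\ell(r,r')\,G_*(r)G_*(r')\,|\psi(r')-\psi(r)|^2\,r^2r'^2\,dr\,dr'.$$
By Lemma 7(a), replacing $K_\ell$ by $K_\ell^\sharp$ gives a lower bound. We now regard $\psi$ as a function of $y$.

For $\ell=1$ we have $G_*=\chi y$, and $\|g\|_0$ is the norm of $\psi$ in $L^2(\chi^3y^{-2}dy)$. In that norm, $\|\psi(p\,\cdot)\|\le\sqrt p\,\|\psi\|$. By (14) and (13),
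$$\langle-Lg,g\rangle\ge8\pi^2\int_0^1j_1^\sharp\,\|\psi(p\,\cdot)-\psi\|^2dp\ge8\pi^2\|g\|_0^2\int_0^1j_1^\sharp(1-\sqrt p)^2dp\ge\|g\|_0^2.$$

For $\ell=0$ we have $\psi=h$, and
$$\langle-Lg,g\rangle\ge8\pi^2D,\qquad D=\int_0^1p\,j_0^\sharp(p)\,\|h(p\,\cdot)-h\|_\chi^2\,dp.$$
Define $H(y)=\frac52\int_0^1h(py)p^{3/2}dp$, so that $yH'=\frac52(h-H)$. By Cauchy–Schwarz,
$$\|h-H\|_\chi^2\le\frac{25}4D\int_0^1\frac{p^2}{j_0^\sharp(p)}\,dp=\frac{25}8D\int_0^1\frac{1-p^4}{\log(1/p)}\,dp=\frac{25\log5}8D.$$
Let $w=H-H(1/2)$. Put $Q(y)=\int_0^y\chi$ for $y<1/2$, and $Q(y)=-\int_y^1\chi$ for $y>1/2$. Then $|Q|\le\frac2{\sqrt3}y\chi$. Integrating by parts on each half of $(0,1)$,
$$\|w\|_\chi^2=-2\int_0^1ww'Q\,dy\le\tfrac4{\sqrt3}\|w\|_\chi\|yH'\|_\chi.$$
Thus $\|w\|_\chi\le\frac{10}{\sqrt3}\|h-H\|_\chi$. Constant functions $h$ correspond to multiples of $n$, so
$$\|(1-\Pi)g\|_0^2\le\|h-H(1/2)\|_\chi^2\le\Big(1+\frac{10}{\sqrt3}\Big)^2\frac{25\log5}8\,D\le231\,D.$$
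Theorem 1(a) follows with $\lambda_0=8\pi^2/231>0.34$. ∎

## 5. Linear decay in weighted spaces

Fix $|\theta|<1/2$ and put $\kappa=1-4\theta^2$. We first study the scale-invariant operator $L^0$. For $\mu=0$ define
$$j_\ell^\flat(p)=\frac1{2\pi}K_\ell^\flat(p,1),\qquad j_\ell=j_\ell^\sharp+j_\ell^\flat.$$

**Lemma 8.** For every $\ell$, $\ \int_0^1|j_\ell^\flat(p)|(1-\sqrt p)^2dp<0.14$.

*Proof.* Put $u=p\tau$ in (10), so that $v_\pm^2=1\pm p^2(1-\tau^2)$. Let $\Delta(\tau)$ be the mass of the positive part of $\alpha_+-\alpha_-$. Since $|P_\ell|\le1$ and $v_+\ge1$,
$$|j_\ell^\flat|\le\int_0^1\big(v_-^{-2}-v_+^{-2}+2\Delta\big)d\tau\le\frac{4p^2}{3(1-p^4)}+2\int_0^1\Delta\,d\tau.$$
The measure $\alpha_\pm$ has density $1/(2\tau\rho_\pm)$ on the interval $I_\pm$, where
$$I_+=[-\tau v_+,\tau v_+],\qquad I_-=p(1-\tau^2)+[-\tau v_-,\tau v_-].$$

*Contribution of $I_+\cap I_-$ to $\Delta$.* The density of $\alpha_+$ is the larger one only where $c<0$, and $\rho_-(c)=\rho_+(-c)$. So this contribution is at most
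$$\alpha_+\{c<0\}-\alpha_+\{c>0\}=\frac{\sqrt{1+p^2}-v_+}{p\tau}\le\frac{p\tau}2.$$

*Contribution of $I_+\setminus I_-$.* Since $v_\pm\ge p\tau$, we have $\tau(v_+-v_-)\le p(1-\tau^2)$. Hence $I_+\setminus I_-$ lies to the left of $I_-$, where $\rho_->v_-+p\tau$. Also $\rho_++\rho_-\le2\sqrt{1+p^2}$. As $\rho_+$ is uniform on $[v_+-p\tau,v_++p\tau]$,
$$\alpha_+(I_+\setminus I_-)\le\frac{2\sqrt{1+p^2}-v_+-v_-}{2p\tau}\le\frac b\tau,\qquad b:=\frac{\sqrt{1+p^2}-\sqrt{1-p^2}}{2p}.$$
The second inequality uses concavity of the square root. The function $2b/p$ is a power series in $p^4$ with positive coefficients. It equals $1$ at $p=0$ and $\sqrt2$ at $p=1$. Hence $\frac p2\le b\le\frac p2(1+\frac{p^4}2)$.

Combining the two contributions, $\Delta\le\min(1,b/\tau)+p\tau/2$. Therefore
$$\int_0^1\Delta\,d\tau\le b\log\frac eb+\frac p4\le\frac p2\log\frac{2e}p+\frac{p^4}2+\frac p4,$$
and so
$$|j_\ell^\flat|\le\frac43\Big(p^2+\frac{p^6}{1-p^4}\Big)+p^4+\Big(\frac32+\log2\Big)p+p\log\frac1p.$$
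Against the weight $(1-\sqrt p)^2$, the functions $p$, $p^2$, $p^4$, $p\log(1/p)$ have integrals $\frac1{30}$, $\frac1{84}$, $\frac1{330}$, $\frac{37}{900}$. The AM–GM inequality gives $1-p^4\ge8p^2(1-\sqrt p)$, so $p^6/(1-p^4)$ has weighted integral at most $\frac1{440}$. The total is at most
$$\frac43\Big(\frac1{84}+\frac1{440}\Big)+\frac1{330}+\frac{3/2+\log2}{30}+\frac{37}{900}<0.137.\qquad∎$$

**Proposition 9.** For all $g\in L^2(|k|^{2\theta}dk)$,
$$\operatorname{Re}\int(-L^0g)\,\bar g\,|k|^{2\theta}dk\ge\kappa\int|g|^2|k|^{2\theta}dk.$$

*Proof.* In degree $\ell$, write $G(r)=r^{-3/2-\theta}\Gamma(\log r)$. The norm becomes $\|\Gamma\|_{L^2(\mathbb R)}$, and $K^0$ becomes convolution with an integrable function. Evaluating on $G=r^{-3/2-\theta+i\xi}$, we find that $-L^0$ is the Fourier multiplier
$$\Lambda_\ell(\xi)=a^0-8\pi^2\int_0^1j_\ell(p)\big(p^{1/2-\theta+i\xi}+p^{1/2+\theta-i\xi}\big)dp.$$
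With $\varpi=2\sqrt p\cosh(\theta\log p)$, its real part is
$$\operatorname{Re}\Lambda_\ell(\xi)=a^0-8\pi^2\int_0^1j_\ell\,\varpi\cos(\xi\log p)\,dp.$$
Since $(\cosh x-1)/x^2$ increases for $x>0$,
$$0\le\varpi-2\sqrt p\le4\theta^2(1-\sqrt p)^2,\qquad\text{and hence}\qquad1+p-\varpi\ge\kappa(1-\sqrt p)^2.\tag{15}$$

Let $\ell\in\{0,1\}$. Since $L^0$ annihilates $|k|^{-2}$ and $k|k|^{-2}$, we have $a^0=8\pi^2\int_0^1j_\ell\,(1+p)\,dp$. By Lemma 7(a), $j_\ell\ge j_\ell^\sharp\ge0$. So (15) and (13) give
$$\operatorname{Re}\Lambda_\ell\ge8\pi^2\int_0^1j_\ell\,(1+p-\varpi)\,dp\ge\kappa.$$

Let $\ell\ge2$. The operator in Lemma 7(b) is nonnegative on unweighted $L^2$, so its multiplier is nonnegative:
$$a^0-\frac{\pi^4}6-8\pi^2\int_0^1j_\ell^\flat\,2\sqrt p\,\cos(\xi\log p)\,dp\ge0.$$
Subtract this from $\operatorname{Re}\Lambda_\ell$ and use (12), (15) and Lemma 8:
$$\operatorname{Re}\Lambda_\ell\ge\frac{\pi^4}6-8\pi^2\int_0^1j_\ell^\sharp\,(1+p)\,dp-8\pi^2\int_0^1|j_\ell^\flat|(\varpi-2\sqrt p)\,dp\ge8\pi^2\cdot0.14\,(1-4\theta^2)\ge\kappa.\qquad∎$$

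**Proposition 10.** For $|\theta|<1/2$, $\ \|e^{tL}(1-\Pi)g\|_\theta\le C_\theta\, e^{-0.34\kappa t}\|g\|_\theta$.

*Proof.* Both $L$ and $\Pi$ are symmetric, so by duality we may assume $0\le\theta<1/2$. We work in complex $L^2_\theta$, with the equivalent weight $\max(1,|k|)^\theta$. Write
$$L=B+(K-EKE),\qquad B=ELE-(1-E)a.$$
Proposition 9, Lemma 6(c) and $a\ge\pi^4/6$ show that, for large $R$, $\operatorname{Re}\langle Bg,g\rangle\le-\frac\kappa2\|g\|^2$ in this space. So $B-z$ is invertible for $\operatorname{Re}z>-\kappa/2$. By Lemma 6(b), $L-z$ is then Fredholm of index $0$.

The splitting $L^2_\theta=\mathbb Cn\oplus Z$, with $Z=\ker M$, is invariant under $L$. Thus $L|_Z-z$ also has index $0$, and any spectral point of $L|_Z$ in this half-plane is an eigenvalue. Its eigenvector lies in $L^2$ and is orthogonal to $n$. By Theorem 1(a), the eigenvalue is real and at most $-\lambda_0$.

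The spectrum of the bounded operator $L|_Z$ therefore lies in $\operatorname{Re}z\le-\min(\lambda_0,\kappa/2)<-0.34\kappa$. The estimate follows from the holomorphic functional calculus. ∎

## 6. Proofs of Theorem 1(b) and Theorem 2

### Local theory

Let $|\theta|<1$. By Proposition 5 and Lemma 6, every term of (5) converges absolutely for almost every $k_0$, and $\mathcal F$ is a continuous polynomial map on $L^2_\theta$. So there is a unique maximal $C^1$ solution, and it continues as long as its norm stays bounded.

*Mass.* If $\theta>-1/2$, then $n\in L^2_{-\theta}$, so the integrand of (1) is absolutely integrable for $d\Sigma$. It changes sign when the two diagonals are exchanged. Hence $M(\mathcal F(g))=0$. Since $M(Lg)=0$, also $M(\mathcal N(g))=0$. In particular, $M$ is conserved.

*Nonnegativity.* Let $z=\max(-1-g,0)$. The density $n(1+g+z)$ is nonnegative and vanishes where $z>0$. At such points only the term $f_1f_2f_3$ survives in (1), so $\mathcal F(g+z)\ge0$ there. On compact time intervals,
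$$\tfrac12\tfrac d{dt}\|z\|_\theta^2=-\langle\mathcal F(g),z\rangle_\theta\le\langle\mathcal F(g+z)-\mathcal F(g),z\rangle_\theta\le C\|z\|_\theta^2.$$
Thus $z(0)=0$ implies $z\equiv0$.

### Proof of Theorem 1(b)

Suppose first that $M(g^{\rm in})=0$. Let $X(t)=\sup_{\tau\le t}e^{\kappa\tau/3}\|g(\tau)\|_\theta$. Since $0.34>1/3$, Duhamel's formula, Proposition 10 and (6) give
$$X\le C\|g^{\rm in}\|_\theta+C(X^2+X^3).$$
For small data, continuity of $X$ gives $X\le2C\|g^{\rm in}\|_\theta$, and the solution is global.

In general, let $\nu=1-M(g^{\rm in})/(2\pi^2)$. Then $|\nu-1|\lesssim\|g^{\rm in}\|_\theta$, because $n\in L^2_{-\theta}$. Direct integration gives $\int(N_{\nu^2}-n)\,dk=2\pi^2(1-\nu)$, so $\int(f^{\rm in}-N_{\nu^2})\,dk=0$. Moreover,
$$f/N_{\nu^2}-1=g+(\nu^2-1)\,n\,(1+g),\tag{16}$$
and $n\in L^2_\theta$.

The function $\tilde f(t,k)=\nu^2f(t,\nu k)$ solves (1) exactly when $f$ does. Its relative perturbation is $\tilde g(k)=(f/N_{\nu^2}-1)(\nu k)$. We have just shown that $M(\tilde g^{\rm in})=0$ and $\|\tilde g^{\rm in}\|_\theta\lesssim\|g^{\rm in}\|_\theta$. The first case applies to $\tilde g$ and gives the decay estimate with $\mu_\infty=\nu^2$. The bound on $\|g(t)\|_\theta$ then follows from (16). ∎

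### Proof of Theorem 2

(a) By Theorem 1 the solution is global and bounded in $L^2$. By (6) and Grönwall's inequality it stays in $L^2_\theta$. It converges in $L^2$ to
$$N_{\mu_\infty}/n-1=(1-\mu_\infty)N_{\mu_\infty}.$$
This function is not in $L^2_\theta$, because $\mu_\infty\ne1$ and $\theta\ge1/2$. Fatou's lemma gives $\|g(t)\|_\theta\to\infty$.

(b) We have $\|g_R^{\rm in}\|_{-1/2}\lesssim(\log R)^{-1/2}$ and $\|g_R^{\rm in}\|_{L^3\cap L^\infty}\lesssim(\log R)^{-2/3}$. On the other hand, $M(g_R^{\rm in})\to4\pi$. So for large $R$ we have $\Pi g_R^{\rm in}=\beta n$ with $1\le\beta\le2$.

Suppose that $\|g(t)\|_\vartheta\le\varepsilon_*\le1$ throughout the lifespan. By (6), $\|\mathcal N(g)\|_0\le C\varepsilon_*\|g\|_0$, so the solution is global. By conservation of mass, $g=\beta n+g^\perp$ with $\Pi g^\perp=0$. Theorem 1(a) gives
$$\tfrac12\tfrac d{dt}\|g^\perp\|_0^2\le-\lambda_0\|g^\perp\|_0^2+C\varepsilon_*\big(2\pi+\|g^\perp\|_0\big)\|g^\perp\|_0.$$
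For small $\varepsilon_*$ it follows that $\limsup_{t\to\infty}\|g^\perp\|_0\le C'\varepsilon_*$, with $C'$ independent of $R$ and $\varepsilon_*$. Then
$$\|n\|_\vartheta\le\limsup_{t\to\infty}\big(\|g\|_\vartheta+\|g^\perp\|_0\big)\le(1+C')\varepsilon_*.$$
This is false if $\varepsilon_*$ is small enough.

For $-1<\theta\le-1/2$ we have $\|\cdot\|_\vartheta\le\|\cdot\|_\theta\le\|\cdot\|_{-1/2}$, so (b) gives instability in $L^2_\theta$. Together with (a) and Theorem 1, this proves the last assertion. ∎

## 7. The inhomogeneous equation

Let $U_\xi(t)=e^{t(L-2i\xi\cdot k)}$. This is a contraction semigroup on $L^2(\mathbb R^3)$.

**Lemma 11.** There are $C,c>0$ such that $\|U_\xi(t)\|\le Ce^{-c\min(1,|\xi|)t}$.

*Proof.* Assume $\xi\ne0$. Let $u(t)=U_\xi(t)g$, $v(t)=e^{-2it\xi\cdot k}g$ and $\Pi^\perp=1-\Pi$. The energy identity and Theorem 1(a) give
$$\|g\|_0^2-\|u(1)\|_0^2\ge2\lambda_0\int_0^1\|\Pi^\perp u\|_0^2\,dt.$$
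By Duhamel's formula, $\|u(t)-v(t)\|_0\le\|L\|\int_0^1\|\Pi^\perp u\|_0\,d\tau$ for $t\le1$. Hence
$$\int_0^1\|\Pi^\perp v\|_0^2\,dt\le(1+\|L\|)^2\int_0^1\|\Pi^\perp u\|_0^2\,dt.$$

Put $e_t=\pi^{-1}e^{2it\xi\cdot k}n$. Since $\int e^{ix\cdot k}n^2dk=\pi^2e^{-|x|}$, we have $\langle e_t,e_\tau\rangle=e^{-2|\xi||t-\tau|}$. Schur's test for this Gram kernel on $[0,1]$ yields
$$\int_0^1\|\Pi v\|_0^2\,dt=\int_0^1|\langle g,e_t\rangle|^2dt\le\frac{1-e^{-|\xi|}}{|\xi|}\|g\|_0^2.$$
Thus $\int_0^1\|\Pi^\perp v\|_0^2\,dt\gtrsim\min(1,|\xi|)\|g\|_0^2$. Combining these inequalities gives $\|U_\xi(1)\|^2\le1-c'\min(1,|\xi|)$ for some $c'>0$. Iterating proves the lemma. ∎

**Proof of Theorem 3.** A mild solution is a fixed point of
$$\hat g(t,\xi)=U_\xi(t)\hat g^{\rm in}(\xi)+\int_0^tU_\xi(t-\tau)\,\widehat{\mathcal N(g)}(\tau,\xi)\,d\tau.\tag{17}$$
The multilinear bounds of Proposition 5 and Young's inequality in $\xi$ give
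$$\|\widehat{\mathcal N(g)}\|_{L^q_\xi L^2_k}\lesssim(\|g\|_{\mathcal W}+\|g\|_{\mathcal W}^2)\,\|\hat g\|_{L^q_\xi L^2_k},\qquad q=1,\infty,\tag{18}$$
together with the corresponding bounds for differences. In particular, $\mathcal N$ is locally Lipschitz on $\mathcal W$, which gives uniqueness.

(a) Rescale $k$ by $\nu$ as in Section 6, now using the $x$-average of $M(g^{\rm in})$. This replaces $U_\xi$ by $U_{\nu\xi}$, with $\nu\ge1/2$, and arranges that $\Pi\hat g^{\rm in}(0)=0$. We also have $\Pi\mathcal N(g)=0$.

The propagators in (17) then decay at a uniform rate $e^{-2ct}$ for some $c>0$. For $\xi=0$ this is Theorem 1(a), and for $\xi\ne0$ it is Lemma 11. By (18), the map (17) is a contraction on a small ball for the norm $\sup_te^{ct}\|g(t)\|_{\mathcal W}$.

(b) Let $\mathcal Y=(L^1_\xi\cap L^\infty_\xi)L^2_k$. Splitting the $\xi$-integral at $|\xi|=1$, Lemma 11 gives
$$\|U_\xi(t)\hat h\|_{L^1_\xi L^2_k}\lesssim(1+t)^{-3}\|\hat h\|_{\mathcal Y}.$$
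Use the norm
$$X(g)=\sup_{t\ge0}\Big[(1+t)^3\|g(t)\|_{\mathcal W}+\|\hat g(t)\|_{L^\infty_\xi L^2_k}\Big].$$
By (18), $\|\widehat{\mathcal N(g)}(\tau)\|_{\mathcal Y}\lesssim(1+\tau)^{-3}(X^2+X^3)$. The function $(1+\tau)^{-3}$ is integrable, and
$$\int_0^t(1+t-\tau)^{-3}(1+\tau)^{-3}d\tau\lesssim(1+t)^{-3}.$$
So (17) is a contraction on the ball $X\le C\varepsilon$ when $\varepsilon$ is small.

It remains to check nonnegativity. In both cases $g$ is continuous in time with values in $L^2_{x,k}\cap L^\infty_xL^2_k$. Hence $g(t,x+2tk,k)$ is $C^1$ in $L^2_{x,k}$, with derivative $\mathcal F(g)(t,x+2tk,k)$. This change of variables preserves Lebesgue measure, so the argument of Section 6 applies after integration in $x$. ∎
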